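\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Gt}{\mathsf{G}_2}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}

\title[Disconnecting the moduli space of $\Gt$-metrics]{Disconnecting the moduli space of $\Gt$-metrics via Pontryagin forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wallis proved that diffeomorphic twisted connected sums can have $\Gt$-structures that are not related by homotopy and diffeomorphism. We give a short proof, covering both of his examples and his formulas for the invariants $\nu$ and $\xi$. A twisted connected sum bounds a manifold with a connection that is locally a product over a $6$-manifold and a surface, so that its Pontryagin forms of degree $8$ vanish. This determines the invariants. The examples are built directly on a hyper K\"ahler K3 surface, and every calculation is done by hand.
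\end{abstract}

\maketitle

\section{Introduction}

The twisted connected sum (TCS) construction of Kovalev \cite{Kov} and Corti, Haskins, Nordstr\"om and Pacini \cite{CHNP} often produces several metrics with holonomy $\Gt$ on the same closed $7$-manifold. Wallis \cite{Wal} showed that such metrics can lie in different components of the moduli space. We give a simpler proof of his result.

The components are detected by the second of two homotopy invariants $\nu$ and $\xi$ of $\Gt$-structures, introduced by Crowley and Nordstr\"om \cite{CN15}. The first disconnected moduli spaces were found by Crowley, Goette and Nordstr\"om \cite{CGN}, using $\eta$-invariants of extra-twisted connected sums. Their invariant vanishes on every ordinary TCS. Aleshin \cite{Ale} has given an intrinsic formula for $\xi$ when $p_1$ is torsion, which is never the case for a TCS.

Wallis's proof has two halves, and we replace each of them. In the first he extends $\nu$ and $\xi$ to $\mathsf{U}(3)$-structures, proves that $\SU(4)$- and $\mathsf{U}(4)$-coboundaries exist, and writes down an almost complex structure on the plumbed coboundary of \cite{CN21}. We use the same plumbing but no reduction of its structure group. The forms $p_1^2$ and $p_2$ of its obvious connection vanish identically, and this suffices.

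In the second half he takes families of weak Fano threefolds from classification tables, proves a genericity result for each, and verifies the hypotheses by exhaustive calculation. We choose the K3 surface first and build the threefolds around it. One inequality reduces all the positivity questions that arise to lattices of rank $2$.

\subsection{The invariants}

We recall the definitions from \cite{CN15}. Homology and cohomology are integral unless indicated otherwise, and classes of top degree are identified with their integrals. A closed $7$-manifold $M$ with $\Gt$-structure $\varphi$ bounds a compact manifold $U$ with a $\Spin(7)$-structure inducing $\varphi$, and
\[
 \nu(\varphi) := \chi(U)-3\sigma(U) \in \ZZ/48 .
\]
Write $p_M$ and $p_U$ for the spin classes $\frac{p_1}{2}$. Suppose that $H^4(M)$ is torsion free and $p_M\neq0$. Let $m$ be the greatest divisor of $p_M$, which is even, and let $\tilde m:=\operatorname{lcm}(m,4)$. One can choose $U$ so that $p_M/m$ extends to some $s\in H^4(U)$. Then $p_U-ms$ vanishes on $M$, so it has a well defined square, and
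\[
 \xi(\varphi) := 7\chi(U)-\tfrac{45}{2}\sigma(U)+\tfrac32(p_U-ms)^2 \in \ZZ/3\tilde m .
\]
Both invariants are preserved by homotopies and diffeomorphisms, and both change sign when $\varphi$ is replaced by $-\varphi$.

\subsection{The Twisted Connected Sum construction}

A TCS $M$ is made from two K3 fibred threefolds $Z_\pm$. It bounds a plumbing $W$ of the trivial disc bundles over $Z_\pm$, and $-c_2(Z_+)$ and $-c_2(Z_-)$ patch to a class $p_W\in H^4(W)$.

\begin{proposition}\label{prop_formula}
Every TCS $(M,\varphi)$ has $\nu(\varphi)=24$. If $H^4(M)$ is torsion free, then $p_M/m$ extends to a class $s\in H^4(W)$, and for any such extension
\[
 \xi(\varphi)=\tfrac32(p_W-ms)^2 \pmod{3\tilde m}.
\]
\end{proposition}

These are Propositions 1.4 and 1.5 of \cite{Wal}. The value of $\nu$ was first obtained in \cite[Theorem~1.7]{CN15}.

\subsection{Examples}

\begin{theorem}[Wallis]\label{thm_main}
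There are two closed $2$-connected $7$-manifolds with torsion free cohomology, each carrying two TCS metrics with holonomy $\Gt$, whose torsion free $\Gt$-structures $\varphi,\varphi'$ have the following invariants.
\begin{enumerate}
 \item $(b_3,m)=(71,6)$, with $\xi(\varphi)=0$ and $\xi(\varphi')=24=-12$ modulo $36$.
 \item $(b_3,m)=(85,24)$, with $\xi(\varphi)=12$ and $\xi(\varphi')=36$ modulo $72$.
\end{enumerate}
In each case $\varphi'$ is not homotopic to $\pm f^*\varphi$ for any diffeomorphism $f$, and the moduli space of holonomy $\Gt$ metrics is disconnected.
\end{theorem}

The four configurations of lattices that we use were discovered by Wallis \cite[Table 1]{Wal}, but no result of \cite{Wal} is assumed. Like him, we rely on the TCS construction, the classification of $2$-connected $7$-manifolds and standard facts about K3 surfaces. These are stated in Sections \ref{sec_background} and \ref{sec_tcs}.

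\section{Background}\label{sec_background}

\subsection{Characteristic classes}

On a closed oriented $8$-manifold $X$ put $q:=\frac18(4p_2-p_1^2)$. The formulas $\sigma=(7p_2-p_1^2)/45$ and $\hat A=(7p_1^2-4p_2)/5760$ give
\begin{equation}\label{eq_closed}
 q-3\sigma=-48\hat A, \qquad 7q-\tfrac{45}{2}\sigma=-\tfrac38p_1^2 .
\end{equation}
Suppose that $z\in H^2(X)$ reduces to $w_2(X)$. By the spin$^c$ index theorem \cite[Theorem D.15]{LM},
\begin{equation}\label{eq_index}
 \hat A(X)-\frac{z^2p_1}{192}+\frac{z^4}{384}\in\ZZ .
\end{equation}
Let $\hat p$ be the spin class of the sum of $TX$ and the complex line bundle with Chern class $z$. Then \cite[\S2.1]{CN21}
\begin{equation}\label{eq_wu}
 2\hat p=p_1+z^2, \qquad \hat p\,x\equiv x^2 \pmod 2 \quad\text{for all } x\in H^4(X).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{CN19}, \cite[(38b)]{CN15}}]\label{thm_class}
Closed $2$-connected $7$-manifolds with torsion free cohomology are classified up to diffeomorphism by $b_3$, $m$ and the generalised Eells--Kuiper invariant $\mu\in\ZZ/\gcd(28,\tilde m/4)$. For any $\Gt$-structure, $\mu=(\xi-7\nu)/12$.
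\end{theorem}

\subsection{K3 surfaces}

Let $L$ be the K3 lattice. A \emph{root} is an integral class of square $-2$. Every even lattice of signature $(2,2)$ embeds primitively in $L$ \cite[Theorem 1.12.4]{Nik}. Three orthonormal vectors in $L\otimes\RR$ are the classes of a hyper K\"ahler triple on a marked K3 surface, provided that no root is orthogonal to all three \cite[\S7.3]{Joy}.

\begin{proposition}[{Saint-Donat \cite{SD}; see \cite[3.8, 3.15]{Reid}}]\label{prop_sd}
Let $B$ be a nef class on a projective K3 surface $\Sigma$.
\begin{enumerate}
 \item If $B$ is primitive and $B^2=0$, then $|B|$ is a base point free pencil.
 \item If $B^2>0$, then $h^0(B)=\frac12B^2+2$.
 \item Suppose that $B^2>0$ and that no $E\in\Pic\Sigma$ has $E^2=0$ and $E\cdot B\in\{1,2\}$. Then $|B|$ is base point free and contains a smooth connected curve. If moreover $B$ is ample and primitive with $B^2\geq4$, then it is very ample.
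\end{enumerate}
\end{proposition}

\section{The TCS construction}\label{sec_tcs}

A \emph{building block} is a smooth projective threefold $Z$ with a morphism to $\PP^1$, one fibre of which is a smooth anticanonical K3 surface $\Sigma$. One requires that $K_Z$ is primitive, that $H^3(Z)$ is torsion free, and that the image $N$ of $H^2(Z)$ in $H^2(\Sigma)$ is primitive.

A \emph{matching} of blocks $(Z_\pm,\Sigma_\pm)$ consists of hyper K\"ahler triples $(\omega^I_\pm,\omega^J_\pm,\omega^K_\pm)$ on $\Sigma_\pm$ and a diffeomorphism $r\colon\Sigma_+\to\Sigma_-$. The form $\omega^J_\pm+i\omega^K_\pm$ must be holomorphic, $[\omega^I_\pm]$ must be the restriction of a K\"ahler class of $Z_\pm$, and
\[
 r^*(\omega^I_-,\omega^J_-,\omega^K_-)=(\omega^J_+,\omega^I_+,-\omega^K_+).
\]
In particular $r$ is an orientation preserving isometry. We use it to identify $\Sigma_\pm$ with a single Riemannian manifold $\Sigma$, and to regard $N_\pm$ as sublattices of $L=H^2(\Sigma)$.

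Write $Z_\pm=V_\pm\cup(\Sigma\times\Delta)$, where $\Sigma\times\Delta$ is the preimage of a small closed disc. The TCS of the matching is
\[
 M=(V_+\times S^1)\cup(\Sigma\times T^2\times[0,\tau])\cup(V_-\times S^1),
\]
where the two circles are exchanged at one end of the neck. It carries a torsion free $\Gt$-structure with holonomy $\Gt$ \cite[Theorem 3.12, Corollary 6.4]{CHNP}.

To obtain this structure one takes asymptotically cylindrical Calabi--Yau structures on $Z_\pm\setminus\Sigma$, cuts them off far along the ends, and perturbs the result. Both changes are $C^0$-small. We may therefore replace it by a homotopic structure $\varphi$ of the following form. On $V_\pm\times S^1$ it is the product structure of an $\SU(3)$-structure on $V_\pm$, which is the cylindrical Calabi--Yau one near $\partial V_\pm$. On the neck it is parallel for the product metric. The length $\tau$ does not affect the homotopy class.

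\begin{theorem}[{\cite[Theorem 4.8]{CHNP}}]\label{thm_top}
$M$ is simply connected. If $[\Sigma]$ generates the kernel of $H^2(Z_\pm)\to L$ for both signs, then $H^2(M)\cong N_+\cap N_-$ and
\[
 H^3(M)\cong\ZZ\oplus L/(N_++N_-)\oplus(N_+\cap N_-^\perp)\oplus(N_-\cap N_+^\perp)\oplus H^3(Z_+)\oplus H^3(Z_-).
\]
\end{theorem}

\section{A TCS coboundary}

Following \cite[Construction 3.1]{CN21}, glue $Z_+\times\Delta$ to $Z_-\times\Delta$ along $\Sigma\times\Delta\times\Delta$ by exchanging the two discs. This respects the complex orientations. Rounding the corner gives an oriented manifold $W$ with boundary $M$.

\begin{proposition}\label{prop_connection}
$TW$ has a connection $\nabla$ whose Pontryagin forms satisfy $p_1(\nabla)^2=p_2(\nabla)=0$, and which on a collar of $M$ is the product of a connection preserving $\varphi$ with the trivial connection on an interval.
\end{proposition}

\begin{proof}
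Give $\Delta$ a metric that is cylindrical near the boundary and matches the end of $V_\pm$. Choose an $\SU(3)$-connection on $TV_\pm$ that equals the Levi-Civita connection near $\partial V_\pm$. Extend it to $Z_\pm$ by the Levi-Civita connection of $\Sigma\times\Delta$, and give $Z_\pm\times\Delta$ the product connection. The gluing map is an isometry of $\Sigma\times\Delta\times\Delta$, so the two connections agree on the overlap.

Near the corner, the plumbing is a Riemannian product $\Sigma\times T^2\times F$, where $F$ is a neighbourhood of the vertex in a flat sector of angle $3\pi/2$. Round off the vertex, and change the metric of $F$ near the rounded arc so that it is a product on a collar of $\partial F$. Use the new Levi-Civita connection there. The resulting connection $\nabla$ is a product on a collar of $M$. It induces the chosen $\SU(3)$-connections on $V_\pm\times S^1$ and the Levi-Civita connection on the neck, and these preserve $\varphi$.

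Locally, $\nabla$ is the product of a connection on a $6$-manifold ($Z_\pm$ or $\Sigma\times T^2$) and a connection on a surface ($\Delta$ or $F$). Its Pontryagin forms are therefore pulled back from the $6$-manifold, on which all $8$-forms vanish.
\end{proof}

\begin{proposition}\label{prop_euler}
Let $U$ be a $\Spin(7)$-coboundary of $(M,\varphi)$, and let $X:=U\cup_M(-W)$. Then $\chi(U)=q(X)$.
\end{proposition}

\begin{proof}
After a homotopy, the $\Spin(7)$-structure is a product on a collar of $M$. So $\nabla$ extends over $X$ in such a way that on $U$ it is a $\Spin(7)$-connection, and a product on the collar. For any $\Spin(7)$-connection, $q(\nabla)$ is the Euler form. Indeed, this identity of invariant polynomials can be checked on a maximal torus, hence on $\SU(4)\subset\Spin(7)$, where $p_1=-2c_2$ and $p_2=c_2^2+2c_4$. The outward normal field is parallel on the collar, so $\int_Uq(\nabla)=\chi(U)$ by the Gauss--Bonnet--Chern theorem. On $W$ the form $q(\nabla)$ vanishes.
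\end{proof}

The identity for the Euler form is a case of \cite[(1)]{CN15}, whose Chern--Weil version also underlies the intrinsic formulas of \cite{CGN,Ale}.

\section{Topology of the TCS coboundary}

\subsection{Cohomology of $W$}

We need only part of the description in \cite[\S3.1]{CN21}. Since $W\simeq Z_+\cup_\Sigma Z_-$ and $H_3(\Sigma)=0$, Mayer--Vietoris gives an exact sequence
\[
 0\to H_3(Z_+)\oplus H_3(Z_-)\to H_3(W)\to H_2(\Sigma).
\]
Hence $H_3(W)$ is torsion free, and $H^4(W)=H_4(W)^*$. Likewise $H_4(W)$ is the direct sum of the groups $H_4(Z_\pm)\cong H^2(Z_\pm)$, with the two copies of $[\Sigma]$ identified.

The submanifolds $Z_\pm\times\{0\}$ have trivial normal bundles and meet transversally in $\Sigma$. So the intersection form of $W$ vanishes on each $H^2(Z_\pm)$, and pairs classes $y_\pm\in H^2(Z_\pm)$ to $y_+|_\Sigma\cdot y_-|_\Sigma$. The map $(y_+,y_-)\mapsto(y_+,-y_-)$ negates this form on the direct sum, so $\sigma(W)=0$.

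As $c_1(Z_\pm)^2=0$, we have $p_1(W)=2p_W$, where $p_W\in H^4(W)$ restricts to $-c_2(Z_\pm)$. In particular $p_W[\Sigma]=-24$. Finally, by duality the sequence of the pair $(W,M)$ reads
\begin{equation}\label{eq_pair}
 H_4(W)\to H_4(W)^*\to H^4(M)\to H_3(W),
\end{equation}
where the first map is the intersection form.

\subsection{The $\nu$-invariant}

Let $X$ be as in Proposition \ref{prop_euler}. Then $\sigma(X)=\sigma(U)$ by Novikov additivity, so \eqref{eq_closed} gives $\nu(\varphi)=-48\hat A(X)$.

Let $\zeta_\pm\in H^2(X)$ be dual to $Z_\pm\times\{0\}$, and put $z:=\zeta_++\zeta_-$. This class vanishes on $U$, and modulo $2$ it restricts to $[\Sigma]=c_1(Z_\pm)$ on $Z_\pm$. Since $M$ and $\Sigma$ are simply connected, Mayer--Vietoris shows that $z$ reduces to $w_2(X)$. Now $\zeta_\pm^2=0$, and $\zeta_+\zeta_-$ is dual to $\Sigma$ up to sign. Hence $z^2=2\zeta_+\zeta_-$, $z^4=0$ and $z^2p_1=\pm96$. By \eqref{eq_index}, $\hat A(X)\in\frac12+\ZZ$, so $\nu(\varphi)=24$.

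\subsection{The $\xi$-invariant}

Suppose that $H^4(M)$ is torsion free. Then $p_W|_M=p_M$, and $p_M\neq0$ because $\Sigma$ can be isotoped into $M$. The image of $p_M/m$ in $H_3(W)$ is torsion, hence zero, so $p_M/m$ extends over $W$. Choose $U$ so that it extends over $U$ as well, and patch any two such extensions to a class $s\in H^4(X)$. Note that $s[\Sigma]=-24/m$.

By \eqref{eq_wu}, the class $p:=\hat p-\zeta_+\zeta_-$ satisfies $2p=p_1(X)$. It restricts to $p_U$ and to $p_W$, so
\[
 (p-ms)^2=(p_U-ms)^2-(p_W-ms)^2 .
\]
Proposition \ref{prop_euler} and \eqref{eq_closed} now give
\[
 \xi(\varphi)=-\tfrac32p^2+\tfrac32(p_U-ms)^2=\tfrac32(p_W-ms)^2-3m\bigl(ps-\tfrac m2s^2\bigr).
\]
If $4\mid m$, the last term is a multiple of $3m=3\tilde m$. Otherwise $m/2$ is odd and $\tilde m=2m$, and by \eqref{eq_wu}
\[
 ps-\tfrac m2s^2\equiv ps-\hat ps\equiv s[\Sigma]=-24/m\equiv0 \pmod 2 .
\]
So the last term is again a multiple of $3\tilde m$. This proves Proposition \ref{prop_formula}. \qed

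\begin{corollary}\label{cor_xi}
Let $R\subset H_4(W)$ be the radical of the intersection form. Suppose that either $H_4(W)=R$, or $H_4(W)=R\oplus\ZZ H_+\oplus\ZZ H_-$ with $H_\pm\in H^2(Z_\pm)$ and $H_+\cdot H_-=1$. Then $H^4(M)$ is torsion free and $m\ZZ=p_W(R)$. In the first case $\xi(\varphi)=0$, and in the second
\[
 \xi(\varphi)=3\,(c_2(Z_+)\cdot H_+)\,(c_2(Z_-)\cdot H_-).
\]
\end{corollary}

\begin{proof}
The first map in \eqref{eq_pair} has cokernel $R^*$, and $H_3(W)$ is free. So $H^4(M)$ is free and has $R^*$ as a direct summand, and $p_M$ is the element $p_W|_R$ of this summand. Take $s$ equal to $p_W/m$ on $R$ and to zero on $H_\pm$. Then $(p_W-ms)^2$ is $0$ or $2\,p_W(H_+)\,p_W(H_-)$ respectively.
\end{proof}

\section{From K3 surfaces to TCS}

\subsection{Matchings and configurations}

Consider the following four even lattices $N$ of signature $(1,1)$, each with a basis $A,H$. We put $\delta:=(A\cdot H)^2-A^2H^2$ and $\lambda:=\delta/A^2$. The last column names the threefold that will be constructed from $N$.
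\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ccccccl}
 case & $A^2$ & $A\cdot H$ & $H^2$ & $\delta$ & $\lambda$ & $Y$\\\hline
 1 & 46 & 18 & 6 & 48 & $24/23$ & a quadric blown up in a rational sextic\\
 2 & 22 & 12 & 4 & 56 & $28/11$ & $\PP^3$ blown up in a curve of degree 8, genus 2\\
 3 & 16 & 9 & 4 & 17 & $17/16$ & $\PP^3$ blown up in a curve of degree 11, genus 14\\
 4 & 20 & 7 & 2 & 9 & $9/20$ & $\PP^1\times\PP^2$
\end{tabular}
\end{center}
Let $(N_+,N_-)$ be one of the pairs $(1,3)$, $(3,3)$, $(4,2)$. Extend the forms on $N_\pm$ to $P:=N_+\oplus N_-$ by
\[
 A_+\cdot N_-=A_-\cdot N_+=0,\qquad H_+\cdot H_-=1 .
\]
We write $D_N$ for the orthogonal projection of a class $D$ to $N\otimes\RR$. The choice of periods below follows \cite[\S6]{CHNP} and \cite[\S5]{CN21}. The idea of controlling the classes outside $N$ by a discriminant bound also comes from \cite{CN21}.

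\begin{proposition}\label{prop_k3}
There is a K3 surface $\Sigma$ with a primitive embedding $P\subset H^2(\Sigma)$ and a hyper K\"ahler triple such that $[\omega^I]$ and $[\omega^J]$ are positive multiples of $A_+$ and $A_-$, with the following property. Let $\Sigma_+$ and $\Sigma_-$ be the complex surfaces with K\"ahler forms $\omega^I$ and $\omega^J$. Then $N=N_\pm$ is contained in $\Pic\Sigma_\pm$, and
\begin{equation}\label{eq_gap}
 D\in\Pic\Sigma_\pm\setminus N \ \text{ and }\ D^2\geq-2 \quad\Longrightarrow\quad D_N^2>14 .
\end{equation}
\end{proposition}

\begin{proof}
Let $h_\pm$ be the component of $H_\pm$ orthogonal to $A_\pm$, so that $h_\pm^2=-\lambda_\pm$ and $h_+\cdot h_-=1$. For the three pairs, $\lambda_+\lambda_-$ is $\frac{51}{46}$, $\frac{289}{256}$ and $\frac{63}{55}$. Each of these exceeds $\frac{11}{10}$. In particular $h_\pm$ span a negative definite plane, so $P$ has signature $(2,2)$. Embed it primitively in $L$.

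An element of $P\cap A_-^\perp$ outside $N_+$ has the form $D=n+yh_-$ with $n\in N_+$ and $0\neq yh_-\in N_-$. Both $y$, which is the coefficient of $H_-$, and $y\lambda_-=-yh_-\cdot H_-$ are integers. So $y^2\lambda_-$ is at least the product of the numerator and denominator of $\lambda_-$, which is at least $180$. The component of $D$ orthogonal to $N_+$ is $y(h_-+h_+/\lambda_+)$, and therefore
\[
 D_{N_+}^2-D^2=y^2\lambda_-\Bigl(1-\frac1{\lambda_+\lambda_-}\Bigr)>\frac{180}{11}>16 .
\]
The same holds with the signs exchanged. This proves \eqref{eq_gap} with $P\cap A_\mp^\perp$ in place of $\Pic\Sigma_\pm$.

Choose $\kappa\in P^\perp\otimes\RR$ with $\kappa^2=1$ and $L\cap\kappa^\perp=P$. This is possible because $P^\perp$ has signature $(1,17)$ and only countably many hyperplanes must be avoided. A root $D$ orthogonal to $A_+$, $A_-$ and $\kappa$ would lie in $P$ and have $D_{N_\pm}^2\leq0$. By the above it would lie in $N_+\cap N_-=0$, which is absurd. So the normalisations of $A_+,A_-,\kappa$ are the classes of a hyper K\"ahler triple, and $\Pic\Sigma_\pm=L\cap\langle A_\mp,\kappa\rangle^\perp=P\cap A_\mp^\perp$.
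\end{proof}

\subsection{Building blocks}

Fix one of the surfaces $\Sigma_\pm$ and drop the sign. The class $A$ is K\"ahler, hence ample.

\begin{proposition}\label{prop_Y}
$\Sigma$ is an anticanonical divisor in a smooth threefold $Y$ as listed above. Restriction identifies $H^2(Y)$ with $N$, the class $A$ is ample on $Y$, and $-K_Y|_\Sigma$ is represented by a smooth connected curve $\Gamma$.
\end{proposition}

\begin{proof}
Define classes $G,C\in N$ as follows.
\begin{center}
\begin{tabular}{c|ccc|ccc}
 case & $G$ & $G^2$ & $G\cdot H$ & $C$ & $C^2$ & $C\cdot H$\\\hline
 1 & $A-H$ & 16 & 12 & $3H-G$ & $-2$ & 6\\
 2 & $A-H$ & 2 & 8 & $4H-G$ & 2 & 8\\
 3 & $A-H$ & 2 & 5 & $4H-G$ & 26 & 11\\
 4 & $A-2H$ & 0 & 3 & & &
\end{tabular}
\end{center}
If $D,B\in N$ have $A$-coefficients $x,x'$, then
\begin{equation}\label{eq_rank2}
 (D\cdot H)(B\cdot H)-H^2\,(D\cdot B)=\delta xx' .
\end{equation}
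If $D\in\Pic\Sigma\setminus N$ has $D^2\geq-2$, and $B\in N$ has $B^2>0$, then $(D\cdot B)^2\geq D_N^2B^2>28$ by \eqref{eq_gap} and the Hodge index theorem. Hence
\begin{equation}\label{eq_six}
 |D\cdot B|\geq6 .
\end{equation}

\emph{Step 1: $H$ is ample, $G$ is nef, and in cases 2 and 3 so is $C$.}
These classes lie in the closed positive cone, and $H^2>0$. Let $D$ be an irreducible curve. Unless $D$ is a root of $N$, the vector $D_N$ is non-zero and lies in the closed positive cone by \eqref{eq_gap}, so the required inequalities hold.

Now let $D$ be any root of $N$, with $A$-coefficient $x$ and degree $d:=D\cdot H$. By \eqref{eq_rank2}, $d^2=\delta x^2-2H^2$. This is impossible modulo $7$ in case 2, and modulo $3$ in case 4. In cases 1 and 3 it gives $x\neq0$, and $|d|\geq6|x|$ or $|d|\geq3|x|$ respectively. Suppose that $d>0$. In case 1, \eqref{eq_rank2} gives $6\,D\cdot G=12d-48x>0$. In case 3 it gives
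\[
 4\,D\cdot C=11d+17x>0,\qquad 4\,D\cdot G=5d-17x .
\]
The last number is positive if $|x|\geq2$, since $25d^2-289x^2=136x^2-200$, and it is at least $-2$ if $|x|=1$. So the integer $D\cdot G$ is non-negative. In both cases it follows that $D\cdot A=D\cdot G+d>0$. Replacing $D$ by $-D$, we see that a root with $d<0$ is not a curve. This completes Step 1.

\emph{Step 2: Proposition \ref{prop_sd}(3) applies to every nef $B\in N$ with $B^2>0$.}
Isotropic classes outside $N$ are excluded by \eqref{eq_six}. In cases 1--3 there are no non-zero isotropic classes in $N$, as $\delta$ is not a square. In case 4 they are the multiples of $G$ and $3H-G$, whose products with all classes of $N$ are divisible by $3$.

\emph{Step 3: cases 1--3.}
By Step 2, $H$ is very ample and $|G|$ contains a smooth connected curve $\Gamma$. In cases 2 and 3, $\Sigma$ is a quartic in $Y_0:=\PP^3$, and $C$ is represented by a smooth connected curve.

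In case 1, $\Sigma$ is a sextic in $\PP^4$. Every curve on it has degree at least $6$, by \eqref{eq_six} and because $H\cdot N=6\ZZ$. So every effective divisor of degree $6$ is reduced and irreducible. The root $C$ is effective by Riemann--Roch, and is thus a smooth rational curve. Since $h^0(2H)=14<15$, the surface lies on a quadric $Y_0$. A singular quadric has an equation $l_0l_1=l_2l_3$ with $l_i$ linear. As all hyperplane sections of $\Sigma$ are reduced and irreducible, $l_0$ would be proportional to $l_2$ or $l_3$. The quadric would then be a union of hyperplanes, which is impossible because $\Sigma$ spans $\PP^4$. So $Y_0$ is smooth, and $\Sigma\in|3H|$ is anticanonical.

In all three cases let $Y$ be the blowup of $Y_0$ along $C$. The proper transform of $\Sigma$ is isomorphic to $\Sigma$ and anticanonical, and $-K_Y|_\Sigma=G$. So the basis $H,-K_Y$ of $H^2(Y)$ restricts to a basis of $N$. Both basis elements are nef on $Y$, the second because the divisor $\Sigma$ has nef normal bundle. Their sum $A$ is interior to the nef cone, hence ample.

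\emph{Step 4: case 4.}
We use the Segre embedding, as Wallis does. The systems $|G|$ and $|H|$ define a morphism $\Sigma\to Y:=\PP^1\times\PP^2$. By the base point free pencil trick, the kernel of $H^0(G)\otimes H^0(H)\to H^0(G+H)$ is $H^0(H-G)$. This vanishes because $(H-G)\cdot H=-1$, and both spaces have dimension $6$. So the composite $\Sigma\to Y\subset\PP^5$ is the map defined by $|G+H|$, which is an embedding by Step 2. Restriction identifies $H^2(Y)$ with $N$, so $\Sigma$ is anticanonical by adjunction. Finally, $A=G+2H$ and $-K_Y=2G+3H$ are very ample, and Bertini's theorem provides $\Gamma$.
\end{proof}

Since $H^1(Y,\mathcal O_Y)=0$, the curve $\Gamma$ is the base locus of an anticanonical pencil containing $\Sigma$. Let $Z\subset Y\times\PP^1$ be the blowup of $Y$ along $\Gamma$. Then $\Sigma$ is an anticanonical fibre of $Z\to\PP^1$, and
\[
 H^2(Z)=\ZZ[\Sigma]\oplus\ZZ A\oplus\ZZ H .
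\]
The class $A+[\Sigma]$ is ample and restricts to $A$.

Blowing up a curve $\gamma\subset\Sigma$ adds to $H^3$ the free summand $H^1(\gamma)$, of rank $\gamma^2+2$. It also adds $\gamma\cdot B$ to $c_2\cdot B$ for each pulled back class $B$ \cite[pp.~605--611]{GH}. In particular $Z$ is a building block. Thus the triples $(\omega^I,\omega^J,\omega^K)$ and $(\omega^J,\omega^I,-\omega^K)$ from Proposition \ref{prop_k3}, together with $r=\mathrm{id}$, form a matching of $Z_+$ and $Z_-$.

We have $c_2\cdot H=8$ on a quadric and $c_2\cdot H=6$ on $\PP^3$, while $c_2(\PP^1\times\PP^2)=6GH+3H^2$. In cases 1--3, $c_2(Y)\cdot G=c_1(Y)c_2(Y)=24$. This gives the following data.
\begin{center}
\begin{tabular}{ccccc}
 case & $b_3(Z)$ & $c_2(Z)\cdot H$ & $c_2(Z)\cdot G$ & $c_2(Z)\cdot A$\\\hline
 1 & $0+18=18$ & $8+6+12=26$ & $24+16=40$ & 66\\
 2 & $4+4=8$ & $6+8+8=22$ & $24+2=26$ & 48\\
 3 & $28+4=32$ & $6+11+5=22$ & $24+2=26$ & 48\\
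 4 & $56$ & $6+12=18$ & $3+9=12$ & 48
\end{tabular}
\end{center}

\section{Examples}

One more TCS is needed, and it is a standard one. Let case 5 be the family of Fano threefolds $Y$ with $H^2(Y)$ generated by $A=-K_Y$ and $A^3=18$. These have $b_3(Y)=4$ \cite[Chapter 12]{IP}. Blowing up the base curve of an anticanonical pencil gives a block with $H^2(Z)=\ZZ[\Sigma]\oplus\ZZ A$ and
\[
 b_3(Z)=4+20=24,\qquad c_2(Z)\cdot A=24+18=42 .
\]
Two such blocks can be matched so that $N_+\perp N_-$ and $N_+\oplus N_-$ is primitive in $L$. This is the primitive perpendicular gluing of rank one Fanos in \cite[\S\S6--7]{CHNP}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Consider the matchings $(5,5)$, $(1,3)$, $(3,3)$ and $(4,2)$. In each of them $N_+\cap N_-=0$, the sum $N_++N_-$ is primitive, and $N_\pm\cap N_\mp^\perp=\ZZ A_\pm$. By Theorem \ref{thm_top}, $M$ is simply connected, $H^2(M)=0$ and $H^3(M)$ is torsion free. So $M$ is $2$-connected, and
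\[
 b_3(M)=25-\operatorname{rank}(N_++N_-)+b_3(Z_+)+b_3(Z_-).
\]
Corollary \ref{cor_xi} applies with $R=\langle[\Sigma],A_+,A_-\rangle$. It shows that the cohomology of $M$ is torsion free, and it gives $m$ and $\xi$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cccl}
 matching & $b_3(M)$ & $m$ & $\xi$\\\hline
 $(5,5)$ & $23+24+24=71$ & $\gcd(24,42,42)=6$ & $0 \pmod{36}$\\
 $(1,3)$ & $21+18+32=71$ & $\gcd(24,66,48)=6$ & $3\cdot26\cdot22\equiv24 \pmod{36}$\\\hline
 $(3,3)$ & $21+32+32=85$ & $\gcd(24,48,48)=24$ & $3\cdot22\cdot22\equiv12 \pmod{72}$\\
 $(4,2)$ & $21+56+8=85$ & $\gcd(24,48,48)=24$ & $3\cdot18\cdot22\equiv36 \pmod{72}$
\end{tabular}
\end{center}

We now apply Theorem \ref{thm_class}. For $m=6$ the invariant $\mu$ lies in the trivial group, so the first two manifolds are diffeomorphic. For $m=24$ it lies in $\ZZ/2$. Since $\nu=24$, it equals $(\xi-168)/12\equiv1$ for both of the last two manifolds, so these are diffeomorphic too.

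Within each pair the two values of $\xi$ differ even up to sign, so $\varphi'$ is not homotopic to $\pm f^*\varphi$ for any diffeomorphism $f$. A metric with holonomy $\Gt$ determines its parallel $\Gt$-structure up to sign, and does so continuously. Hence $\pm\xi$ is locally constant on the moduli space of such metrics, which is therefore disconnected.
\end{proof}

\end{document}
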